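\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\hl}[1]{\textnormal{\textbf{#1}}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Soittola's theorem in several variables]
{Coefficients of multivariate generating functions:\\
smooth points and Soittola's theorem in several variables}
\author{Claude}
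\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a real rational function $F=G/H^p$ in $d$ variables.
When $d=1$, a theorem of Soittola says that if $F$ has nonnegative Maclaurin coefficients and a unique pole of least modulus, then $F$ is the generating function of a finite automaton with nonnegative weights.
We prove such a theorem for every $d$.
The dominant pole is replaced by the hypotheses of smooth-point asymptotics, imposed on the closed positive orthant.
We then show that, for all denominators outside a hypersurface, nonnegativity of the coefficients implies these hypotheses.
For almost every proper rational function, nonnegativity is therefore equivalent to the existence of an automaton, and it is decidable.
With no exceptions, $1/H$ has nonnegative coefficients if and only if $1/(H-\varepsilon(x_1+\cdots+x_d))$ has an automaton for every $\varepsilon>0$.
The proofs rest on an asymptotic formula for the coefficients that is uniform over all of $\N^d$.
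\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F=G/H^p$ be a real rational function in $d$ variables with Maclaurin series $\sum_{\beta\in\N^d}F_\beta x^\beta$.
Pemantle and Wilson \cite{PeWi2002} found the asymptotics of $F_\beta$ in directions governed by a strictly minimal, smooth, nondegenerate critical point of the variety $H=0$.
Raichev and Wilson \cite{RaWi2008} made every term of the expansion explicit and addressed its uniformity on compact sets of directions.
In applications one locates the critical point by using the fact that $F$ counts something, so that $F_\beta\ge0$.
This leaves three questions about the scope of the method.
\begin{enumerate}
\item Does nonnegativity of the coefficients force the analytic hypotheses?
\item Can nonnegativity be decided from $G$ and $H$?
\item If the coefficients are nonnegative, is there a finite model that they count?
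\end{enumerate}

For $d=1$ the third question was answered by Berstel \cite{Bers1971} and Soittola \cite{Soit1976}; see also \cite{KOE1978} and \cite[Chapter 8]{BeRe2011}.
The main step is Soittola's theorem that a nonnegative rational series with a unique pole of least modulus comes from a finite automaton.
The multivariate problem is discussed in \cite{Gess2003,GaPa2014}, but we know of no earlier analytic criterion for it.

The second question goes back to Szeg\H{o} \cite{Szeg1933}, and Gillis, Reznick and Zeilberger \cite{GRZ1983} asked for general conditions on $G$ and $H$.
Particular families have been treated by a variety of methods \cite{AsGa1977,KaZe2008,ScSo2014,StZu2015,BMPS2018}.
The faster algorithms of Melczer and Salvy \cite{MeSa2021} for coefficient asymptotics take nonnegativity as a hypothesis that they cannot check.
No algorithm can check it for all inputs, because of Hilbert's tenth problem (Remark~\ref{exceptions}; see also \cite{DGKN2024}).
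For sequences with a single index, Ibrahim and Salvy \cite{IbSa2024} decide positivity under a dominant root condition and for generic initial values.

In this article we answer all three questions affirmatively, in every dimension, for all denominators outside a hypersurface (Theorem~\ref{generic} and Corollary~\ref{algorithm}).
The central result is Theorem~\ref{soittola}, which extends Soittola's theorem to $d$ variables.
It says that if the smooth-point hypotheses hold on the closed positive orthant and the coefficients are nonnegative, then $F$ comes from a finite automaton.
For $p=1$ the automaton has two states with polynomial weights, and it is a certificate of nonnegativity that can be checked by polynomial arithmetic.

Conditions close to ours were used by De Angelis \cite{DeAn2003} and by Tan and To \cite{TaTo2018} to show that large powers of a polynomial have positive coefficients.
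Our proof also borrows two classical devices.
One is P\'olya's argument \cite{Poly1928} for making a positive polynomial have positive coefficients.
The other is the passage to a multiple of the denominator with controlled signs, familiar in one variable from \cite{Soit1976,Hand1992}.

Section~\ref{sec:notation} contains the definitions.
In Section~\ref{sec:main} we state a uniform asymptotic formula and deduce the extension of Soittola's theorem from it.
Section~\ref{sec:generic} treats generic denominators, and Section~\ref{sec:examples} gives examples.
The asymptotic formula is proved in Section~\ref{sec:analysis}.

\section{Notation and definitions}\label{sec:notation}

For $\beta\in\N^d$ write $|\beta|=\sum_j\beta_j$, $\beta!=\prod_j\beta_j!$ and $x^\beta=\prod_jx_j^{\beta_j}$, with $0^0=1$.
The coefficient of $x^\beta$ in a power series $S$ is $S_\beta$; it is zero if $\beta$ has a negative entry.
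We write $S\succeq0$ if all coefficients of $S$ are nonnegative, and $S^*=1/(1-S)$ if $S(0)=0$.
Put $\ell(x)=x_1+\cdots+x_d$, and let $\Sigma=\{u\in\R_{\ge0}^d:\ell(u)=1\}$, a simplex with vertices $e_1,\dots,e_d$.
For $c\in\R_{\ge0}^d$ let $\Dbar(c)=\{x\in\C^d:|x_j|\le c_j\text{ for all }j\}$.
Some of these radii may be zero.
The \hl{support} of $c$ is $\{j:c_j\ne0\}$.

Throughout, $G$ and $H$ are real polynomials, $H(0)=1$, and $p$ is a positive integer.

\begin{definition}
Let $A$ be a subring of $\R$.
The \hl{$A_+$-rational} series form the smallest class that contains the polynomials $S\succeq0$ with coefficients in $A$ and is closed under sums, products and the operation $S\mapsto S^*$.
\end{definition}

These are the generating functions of walks in finite directed graphs whose edges carry a variable $x_j$ and a nonnegative weight in $A$.
For $A=\Z$ they are usually called $\N$-rational.
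They have nonnegative coefficients.

\begin{definition}
A \hl{certificate} for $F$ over $A$ is an identity
\begin{equation}\label{certificate}
F=I+\frac{T_1(1-P_1)+T_2}{(1-P_1)(1-P_2)-Q}
\end{equation}
in which $I,T_1,T_2,P_1,P_2,Q\in A[x]$ have nonnegative coefficients and $P_1,P_2,Q$ vanish at $0$.
\end{definition}

The fraction in \eqref{certificate} equals $(T_1+T_2P_1^*)\,P_2^*\,(QP_1^*P_2^*)^*$.
So a series with a certificate is $A_+$-rational.

Next we impose the hypotheses of \cite{PeWi2002,RaWi2008} along every ray of the closed orthant.

\begin{definition}\label{perron}
Suppose that for each $u\in\Sigma$ the polynomial $t\mapsto H(tu)$ has a positive root, and let $\rho(u)$ be the least one.
Put $\Gamma=\{\rho(u)u:u\in\Sigma\}$.
We say that $H$ is of \hl{Perron type} if every $c\in\Gamma$ satisfies the following.
\begin{itemize}
\item[(P1)] (Strict minimality.) The only zero of $H$ in $\Dbar(c)$ is $c$.
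\item[(P2)] (Smoothness.) $\del_jH(c)<0$ for all $j\le d$.
\item[(P3)] (Nondegeneracy.) If $v\in\R^d$ is nonzero, vanishes off the support of $c$, and satisfies $\sum_jv_jc_j\del_jH(c)=0$, then
\[
\frac{d^2}{ds^2}\Big|_{s=0}H(c_1\me^{sv_1},\dots,c_d\me^{sv_d})<0 .
\]
\end{itemize}
\end{definition}

These conditions are first-order statements over $\R$ about the coefficients of $H$, so they are decidable for $H\in\Q[x]$.

\begin{definition}\label{functions}
Let $H$ be of Perron type. For $c\in\Gamma$ put
\[
\sigma(c)=-\sum_jc_j\del_jH(c),\qquad
w_j(c)=-\frac{\del_jH(c)}{\sigma(c)},\qquad
\gamma(c)=(c_1w_1(c),\dots,c_dw_d(c)),
\]
and define the bordered determinant
\[
\Delta(c)=-\det\begin{pmatrix}
\Big(\delta_{jl}+\dfrac{c_j\,\del_j\del_lH(c)}{\del_jH(c)}\Big)_{j,l\le d} & c\\[2ex]
w(c)^T&0
\end{pmatrix}.
\]
\end{definition}

By Lemma~\ref{geometry} below, $\Gamma$ is compact, the functions $\sigma$, $w_j$ and $\Delta$ are continuous and positive on it, and $\gamma:\Gamma\to\Sigma$ is a homeomorphism.
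For nonzero $\beta\in\R_{\ge0}^d$ we write $c(\beta)=\gamma^{-1}(\beta/|\beta|)$.
This is the critical point for the direction $\beta$.

\section{From smooth points to automata}\label{sec:main}

Our first theorem gives the leading term of $F_\beta$ with no restriction on how $\beta$ tends to infinity.

\begin{theorem}\label{asymptotics}
Let $H$ be of Perron type and $F=G/H^p$.
Write $n=|\beta|$ and $c=c(\beta)$. Then
\[
F_\beta=\big(G(c)+o(1)\big)\,
\frac{n^{p-1}}{(p-1)!\,\sigma(c)^p\sqrt{\Delta(c)}}\;\frac{n!}{\beta!}\;w(c)^\beta
\tag{$\star$}
\]
as $n\to\infty$, uniformly over $\beta\in\N^d$.
\end{theorem}

On compact sets of positive directions this is the leading term in \cite{BeRi1983,PeWi2002,RaWi2008}.
Uniform results near an axis for $d=2$ are in \cite{DeAn2003,Llad2006}.
Here some entries of $\beta$ may be zero, some bounded, and the rest may grow at unrelated rates.
We need all of these regimes at once for the main theorem.

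\begin{theorem}\label{soittola}
Let $H$ be of Perron type, let $G$ be positive on $\Gamma$, and let $F=G/H^p$.
Let $A$ be a subring of $\R$ containing the coefficients of $G$ and $H$.
Assume that $A$ is a field, or that $\rho(e_j)<1$ for all $j$.

If $F\succeq0$, then $F$ is $A_+$-rational.
If moreover $p=1$, then $F$ has a certificate over $A$.
\end{theorem}

When $d=1$ and $A$ is a field, this is Soittola's theorem.
When $A=\Z$, the condition on $\rho(e_j)$ asks for exponential growth along the axes, and the conclusion is that $F$ is $\N$-rational.

We may assume for the rest of this section that
\begin{equation}\label{cube}
\Gamma\subset[0,1)^d .
\end{equation}
If $A$ is a field, this is achieved by replacing $x$ with $Lx$ for a large integer $L$.
Otherwise it follows from (P1): if $c_j\ge1$, then $\rho(e_j)e_j$ is a second zero of $H$ in $\Dbar(c)$.

The proof has four steps:
(1) deduce from ($\star$) the growth of the coefficients and the ratios of neighbouring ones;
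(2) choose a gradual cutoff in the total degree;
(3) show that $H$ times the part of the series beyond the cutoff is nonnegative, apart from exponentially small terms of top degree;
(4) absorb those terms into a product of two of the nonnegative parts.

\begin{lemma}[Step 1]\label{growth}
There are a constant $\kappa>0$ and a continuous function $h$ on $\R_{\ge0}^d$, homogeneous of degree one, with $h(\beta)\ge\kappa|\beta|$ and the following property.
If $f=G/H^p$ with $G$ positive on $\Gamma$, then for each fixed $\nu\in\N^d$,
\[
f_\beta=\exp\big(h(\beta)+O(\log|\beta|)\big)
\quad\text{and}\quad
f_{\beta-\nu}=\big(c(\beta)^\nu+o(1)\big)f_\beta
\]
as $|\beta|\to\infty$. In particular $f_\beta>0$ for all large $|\beta|$.
\end{lemma}

\begin{proof}
Put $h(\beta)=-\sum_j\beta_j\log c_j(\beta)$, with $0\log0=0$ and $h(0)=0$.
Let $n=|\beta|$ and $\alpha=\beta/n$.
Since $c_j=\alpha_j/w_j$, the function $h$ is continuous.
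The lower bound comes from \eqref{cube} and the compactness of $\Gamma$.
We have $w^\beta=\alpha^\beta\me^{h(\beta)}$, and $\log(\alpha^\beta n!/\beta!)=O(\log n)$ by Stirling's formula.
So ($\star$) gives the first estimate.
For the second, apply ($\star$) to the numerators $x^\nu G$ and $G$ and divide.
\end{proof}

Write $b=1/H$.
Finitely many coefficients of $b$ may be negative, and we collect them in a polynomial.

\begin{lemma}[Step 2]\label{initial}
There is an $M_0$ such that the sum $B$ of the terms of $b$ of degree less than $M_0$ satisfies $b-B\succeq0$, and $B(tc)>0$ for all $c\in\Gamma$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{growth}, $b_\beta>0$ for large $|\beta|$.
So the partial sums of $b$ are eventually nondecreasing on the compact set of points $tc$.
Their limit is $1/H(tc)>0$ if $t<1$, and $+\infty$ if $t=1$.
The relatively open sets on which they are positive thus increase and cover this compact set, and one of them is the whole set.
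\end{proof}

Fix $B$ and put $D=\deg(BH)$.
For $\tau\in(0,1)$ and an integer $k\ge2$ define
\[
\omega(t)=\sum_m\omega_mt^m=\Big(\frac{1-\tau}{1-\tau t}\Big)^k,
\qquad
\chi_m=\sum_{i>m}\omega_i .
\]
Thus $\omega_m=0$ and $\chi_m=1$ for $m<0$.

\begin{lemma}[Step 2, continued]\label{cutoff}
There are $\tau\in(\me^{-\kappa},1)$, $k\ge2$ and $\delta>0$ such that
\[
-\sum_\nu C_\nu c^\nu\chi_{m-|\nu|}\ \ge\ \delta\,\omega_m
\]
for both $C=H$ and $C=BH$, all $c\in\Gamma$, and all $m\ge0$.
\end{lemma}

\begin{proof}
Write $C(tc)=(1-t)q_c(t)$.
The polynomial $q_c$ depends continuously on $c$.
It is positive on $[0,1]$ by the definition of $\rho$, by (P2) and by Lemma~\ref{initial}.
So we can choose $\tau\in(\me^{-\kappa},1)$ and $\delta>0$ with $q_c\ge2\delta$ on $[0,1/\tau]$ for all $c$ and both choices of $C$.

Since $C(c)=0$ and $\sum_m(1-\chi_m)t^m=\omega(t)/(1-t)$, the left side of the claimed inequality equals
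\[
\sum_\nu C_\nu c^\nu(1-\chi_{m-|\nu|})=[t^m]\,q_c(t)\,\omega(t).
\]
Put $t_m=\omega_{m-1}/\omega_m=m/(\tau(m+k-1))$ for $m\ge0$, and $t_m=0$ for $m<0$.
Then $0\le t_m\le1/\tau$ and $|t_m-t_{m-1}|\le1/(\tau k)$.
Hence for $0\le j\le D$ and $m\ge0$,
\[
\omega_{m-j}/\omega_m=t_mt_{m-1}\cdots t_{m-j+1}=t_m^j+O(1/k),
\]
uniformly in $m$.
It follows that $[t^m]\,q_c\,\omega=\omega_m\big(q_c(t_m)+O(1/k)\big)$.
This is at least $\delta\omega_m$ once $k$ is large.
\end{proof}

Fix $\tau$, $k$ and $\delta$.
From now on only a parameter $M$ varies, and $M\to\infty$.
For a series $f\in A[[x]]$ define the polynomial $f^{(M)}\in A[x]$ by
\[
f^{(M)}_\beta=\begin{cases}
f_\beta&\text{if }|\beta|<M,\\
\lfloor\chi_{|\beta|-M}\,f_\beta\rfloor&\text{if }M\le|\beta|<2M,\\
0&\text{if }|\beta|\ge2M.
\end{cases}
\]

\begin{lemma}[Step 3]\label{signs}
Let $f=G/H^p$ with $G\in A[x]$ positive on $\Gamma$.
Let $C$ be $H$ or $BH$, and put $T=C\,(f-f^{(M)})$.
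The following hold for large $M$.
\begin{itemize}
\item[(a)] $T_\beta=0$ for $|\beta|<M$, and $T_\beta>0$ for $M\le|\beta|<2M$.
\item[(b)] $T_\beta\ge\exp(h(\beta)-o(M))$ for $M\le|\beta|<M+D$.
\item[(c)] If $p=1$, then $T$ is a polynomial of degree less than $2M+D$, and $|T_\beta|\le\tau^M\exp(h(\beta)+o(M))$ for $|\beta|\ge2M$.
\item[(d)] If $p\ge2$, then $T\succeq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The series $f-f^{(M)}$ has no terms of degree less than $M$, so neither has $T$.
If $p=1$, then $Cf$ is a fixed polynomial.
If $p\ge2$, then Lemma~\ref{growth} applies to $Cf$, which is $G/H^{p-1}$ or $BG/H^{p-1}$.
In both cases $(Cf)_\beta\ge0$ for $|\beta|\ge M$.

Let $|\beta|=M+m$ with $0\le m<M$, and let $c=c(\beta)$.
Since $\omega_{m+1}/\omega_m\to\tau<1$, we have $\chi_{m-j}=O(\omega_m)$ uniformly for $m\ge0$ and $0\le j\le D$.
By Lemmas~\ref{growth} and~\ref{cutoff},
\begin{align*}
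-(Cf^{(M)})_\beta
&=-\sum_\nu C_\nu\chi_{m-|\nu|}f_{\beta-\nu}+O(1)\\
&=f_\beta\Big(-\sum_\nu C_\nu c^\nu\chi_{m-|\nu|}+o(\omega_m)\Big)+O(1)
\ \ge\ (\delta-o(1))\,\omega_mf_\beta+O(1).
\end{align*}
The term $O(1)$ comes from rounding.
It is negligible, because $\omega_m\ge(1-\tau)^k\tau^m$ and $\tau>\me^{-\kappa}$ give $\omega_mf_\beta\ge\exp(\kappa M-O(\log M))$.
Thus $T_\beta\ge\frac12\delta\,\omega_mf_\beta$, which proves (a) and (b).

The polynomial $Cf^{(M)}$ has degree less than $2M+D$.
For $2M\le|\beta|<2M+D$, Lemma~\ref{growth} gives
\[
|(Cf^{(M)})_\beta|=O(\chi_{M-D}\,f_\beta)\le\tau^M\exp(h(\beta)+o(M)).
\]
This proves (c).
It also proves (d), since for $p\ge2$ we have $(Cf)_\beta=\exp(h(\beta)+o(M))$ in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{soittola} (Step 4)]
Put $I=F^{(M)}$. Then $I\succeq0$ because $F\succeq0$.

Suppose first that $p=1$, and put $K=b^{(M)}$.
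Apply Lemma~\ref{signs} three times, and separate the terms of degree less than $2M$ from the rest:
\[
H(b-K)=P+E,\qquad H(F-I)=U+E_1,\qquad BH(F-I)=V+E_2 .
\]
Here $P,U,V\succeq0$ satisfy the lower bound (b).
The polynomials $E,E_1,E_2$ have terms only in degrees $2M\le|\beta|<2M+D$, and they satisfy the upper bound (c).
Let $P_1$ have coefficients $\lfloor P_\beta/2\rfloor$, and let $P_2=P-P_1$.
Both are nonnegative and vanish at $0$.
Both satisfy (b) as well, since $h(\beta)\ge\kappa|\beta|$.

We claim that for large $M$,
\begin{equation}\label{absorb}
P_1P_2+E\succeq0,\qquad P_1U+E_1\succeq0,\qquad P_1V+E_2\succeq0 .
\end{equation}
Only exponents with $2M\le|\beta|<2M+D$ need attention.
Write such an exponent as $\beta=\beta'+\beta''$ with $\beta',\beta''\in\N^d$, $|\beta'|=M$ and $\beta'=\beta/2+O(1)$.
Then $M\le|\beta''|<M+D$.
Since $h$ is homogeneous and uniformly continuous on compact sets, $h(\beta')+h(\beta'')=h(\beta)+o(M)$.
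By (b), the coefficient of $x^\beta$ in each of the three products is at least $\exp(h(\beta)-o(M))$.
By (c), the competing coefficient has absolute value at most $\tau^M\exp(h(\beta)+o(M))$.
This proves \eqref{absorb}.

Put $Q=P_1P_2+E$. Since $Hb=1$,
\[
HK=1-P-E=(1-P_1)(1-P_2)-Q .
\]
For $M\ge M_0$ we have $K=B+K_+$ with $K_+\succeq0$, by Lemma~\ref{initial}. Therefore
\[
F-I=\frac{(B+K_+)\,H(F-I)}{HK}
=\frac{V+E_2+K_+(U+E_1)}{(1-P_1)(1-P_2)-Q}.
\]
The last numerator equals $T_1(1-P_1)+T_2$, where
\[
T_1=V+K_+U,\qquad T_2=(P_1V+E_2)+K_+(P_1U+E_1).
\]
By \eqref{absorb} the polynomials $Q$, $T_1$ and $T_2$ are nonnegative.
All coefficients lie in $A$, so this is a certificate over $A$.

Now let $p\ge2$ and use induction on $p$. We have
\[
F=I+BH(F-I)+(b-B)\cdot H(F-I).
\]
The series $b-B=(1-BH)/H$ is nonnegative and its numerator equals $1$ on $\Gamma$.
So it is $A_+$-rational by the case $p=1$.
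The series $H(F-I)$ and $BH(F-I)$ are nonnegative by Lemma~\ref{signs}(d).
They have denominator $H^{p-1}$, and their numerators lie in $A[x]$ and agree on $\Gamma$ with $G$ and $BG$.
By induction they are $A_+$-rational, and hence so is $F$.
\end{proof}

\section{Generic denominators}\label{sec:generic}

We now show that nonnegativity nearly always implies the hypotheses of Theorem~\ref{soittola}.
Call $G$ and $H$ \hl{coprime on the faces} if their restrictions to each nonzero coordinate subspace, including $\C^d$ itself, are relatively prime.
This is automatic when $G=1$.

\begin{theorem}\label{perturbation}
Let $G(0)>0$, and let $G$ and $H$ be coprime on the faces.
For $\varepsilon>0$ put $H_\varepsilon=H-\varepsilon\ell G$.
Then $G/H\succeq0$ if and only if $G/H_\varepsilon$ has a certificate over $\R$ for every $\varepsilon>0$.
In that case every $H_\varepsilon$ is of Perron type, and $G$ is positive on the corresponding set $\Gamma$.
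\end{theorem}

\begin{theorem}\label{generic}
Let $G(0)>0$ and $N>\deg G$, and let $\mathcal H$ be the affine space of real polynomials $H$ with $H(0)=1$ and $\deg H\le N$.
There is a nonzero polynomial function $Z$ on $\mathcal H$ such that, whenever $Z(H)\ne0$, the following are equivalent.
\begin{itemize}
\item[(a)] $G/H\succeq0$.
\item[(b)] $G/H$ is $\R_+$-rational.
\item[(c)] $G/H$ has a certificate over the field generated by the coefficients of $G$ and $H$.
\end{itemize}
When these hold, $H$ is of Perron type and $G$ is positive on $\Gamma$.
In particular ($\star$) with $p=1$ gives the asymptotics of all the coefficients.

If $G=1$, the same is true for every finite-dimensional affine space $\mathcal H$ of real polynomials with constant term $1$ that is stable under adding multiples of $\ell$.
\end{theorem}

The last sentence covers the symmetric multi-affine denominators studied in \cite{StZu2015,BMPS2018}.

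\begin{corollary}\label{algorithm}
There is an algorithm that, given $G,H\in\Q[x]$ with $H(0)=1$, returns a negative coefficient of $G/H$ or a certificate over $\Q$.
It halts whenever $H$ is of Perron type and $G$ is positive on $\Gamma$.
In the setting of Theorem~\ref{generic}, it halts whenever $Z(H)\ne0$.
\end{corollary}

The proofs use a version of the usual aperiodicity argument \cite[Proposition 3.17]{PeWi2008}.

\begin{lemma}\label{aperiodic}
Let $c\in\R_{\ge0}^d$.
Suppose that $H=H_0\,(1-P)$, where the polynomial $H_0$ has no zero in $\Dbar(c)$ and $H_0(c)>0$, and where $P\succeq0$ and $P(c)=1$.
Assume that all linear coefficients of $P$ are positive, or that all $c_j$ are positive and the exponents occurring in $P$ generate $\Z^d$.
Then $c$ satisfies (P1)--(P3).
\end{lemma}

\begin{proof}
The series $P=1-H/H_0$ converges in a neighbourhood of $\Dbar(c)$.
If $x\in\Dbar(c)$ and $H(x)=0$, then $P(x)=P(c)$.
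By the triangle inequality, $x^\beta=c^\beta$ for every exponent $\beta$ occurring in $P$.
Either assumption then gives $x=c$.
Next, $\del_jH(c)=-H_0(c)\,\del_jP(c)<0$.

Finally, let $v$ be as in (P3).
Along the curve $s\mapsto(c_j\me^{sv_j})_j$, the function $1-P$ and its first derivative vanish at $s=0$.
So the second derivative of $H$ there is $-H_0(c)\sum_\beta P_\beta c^\beta(\beta\cdot v)^2$, which is negative under either assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perturbation}]
Each coefficient of $G/H_\varepsilon$ is a polynomial in $\varepsilon$.
So if all these series are nonnegative, then so is $F=G/H$.

Conversely, let $F\succeq0$.
Put $P=\varepsilon\ell F$, so that $H_\varepsilon=H(1-P)$ and $G/H_\varepsilon=FP^*\succeq0$.
Fix $u\in\Sigma$, and let $R\in(0,\infty]$ be the radius of convergence of $t\mapsto F(tu)$.
This function is rational and has nonnegative coefficients, and $F(0)>0$.
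By Pringsheim's theorem, $P(tu)$ increases from $0$ to $\infty$ on $[0,R)$.
Let $t_0<R$ be the point where it equals $1$, and put $c=t_0u$.

On the coordinate subspace given by the support of $u$, the series $F$ converges in an open polydisc containing $\Dbar(c)$, and $G=HF$ there.
If $H$ had a zero in that polydisc, then $G$ would vanish on an open piece of the zero set of $H$.
The two restrictions would then have a common factor.
Hence $H$ has no zero in $\Dbar(c)$, and it is positive on the segment from $0$ to $c$.

It follows that $t_0$ is the least positive root of $H_\varepsilon(tu)$, and that $G(c)=H(c)F(c)>0$.
The linear coefficients of $P$ all equal $\varepsilon F(0)>0$, so Lemma~\ref{aperiodic} applies to $H_\varepsilon$ at $c$.
Thus $H_\varepsilon$ is of Perron type, and Theorem~\ref{soittola} provides the certificate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
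We first find a nonzero polynomial $Z_1$ on $\mathcal H$ such that $G$ and $H$ are coprime on the faces whenever $Z_1(H)\ne0$.
If $G=1$, take $Z_1=1$.
Otherwise let $Z_1$ be the product over $j$ of the coefficient of $x_j^N$ in $H$ and the resultant of the restrictions of $G$ and $H$ to the $j$th axis.
It is nonzero at $1-a\sum_jx_j^N$ for all but finitely many $a$.
Suppose $Z_1(H)\ne0$.
Then $H$ has full degree on every axis, so a nonconstant common factor on a coordinate subspace would stay nonconstant on each axis in that subspace.
This would make a resultant vanish.

Let $\mathcal P\subset\mathcal H$ be the set of $H$ of Perron type for which $G$ is positive on $\Gamma$.
It is semialgebraic by the Tarski--Seidenberg theorem.
Hence $\overline{\mathcal P}\setminus\mathcal P$ has dimension less than $\dim\mathcal H$ \cite[Proposition 2.8.13]{BCR1998}, and it lies in the zero set of a nonzero polynomial $Z_2$.
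Put $Z=Z_1Z_2$.

Suppose that $Z(H)\ne0$ and $G/H\succeq0$.
By Theorem~\ref{perturbation}, $H_\varepsilon\in\mathcal P$ for all $\varepsilon>0$, so $H\in\overline{\mathcal P}$.
Since $Z_2(H)\ne0$, we get $H\in\mathcal P$.
Theorem~\ref{soittola} now gives (c).
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algorithm}]
Run two searches in parallel.
One computes the coefficients of $G/H$.
The other enumerates sextuples of nonnegative polynomials over $\Q$ and tests \eqref{certificate}.
By Theorems~\ref{soittola} and~\ref{generic}, one of the searches succeeds in the stated cases.
\end{proof}

\begin{remark}\label{exceptions}
Some exceptions are unavoidable.
If $E$ is an integer polynomial, then $\sum_\beta(E(\beta)^2-1)x^\beta$ is rational, and it is nonnegative exactly when $E$ has no zero in $\N^d$.
By Matiyasevich's theorem no algorithm decides this in general.
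Example~\ref{faces} shows that (a) does not always imply (b).
We do not characterize the $\R_+$-rational functions on the hypersurface $Z=0$, and we give no bound on the size of a certificate.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Delannoy numbers]
Let $F=1/(1-x_1-x_2-x_1x_2)$.
The denominator is of Perron type by Lemma~\ref{aperiodic}.
For $\beta=(a,b)$ and $r=\sqrt{a^2+b^2}$ the critical point is $c=(a/(b+r),\,b/(a+r))$.
Here $\sigma=1+c_1c_2$ and $\Delta=(1-c_1c_2)/(1+c_1c_2)$, so ($\star$) reads
\[
F_{a,b}\sim\binom{a+b}{a}\frac{(1+c_2)^a(1+c_1)^b}{(1+c_1c_2)^{a+b}\sqrt{1-c_1^2c_2^2}}
\]
uniformly as $a+b\to\infty$.
The right side is exact on the axes.
It gives $21.00$ for $F_{10,1}=21$ and $24.92$ for $F_{3,2}=25$.
For the latter, the one-term and two-term approximations in \cite{RaWi2008} are $26.26$ and $24.94$.
\end{example}

\begin{example}[Szeg\H{o}'s family]
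Let $d=3$, $s=x_1x_2+x_1x_3+x_2x_3$, and $F_a=1/(1-\ell+as)$.
Szeg\H{o} \cite{Szeg1933} proved that $F_{3/4}\succeq0$.
Applying Theorem~\ref{perturbation} and replacing $x$ with $x/(1+\varepsilon)$ shows that $F_a$ has a certificate for every $a\in(0,3/4)$.
For $a>3/4$ the denominator has no positive zero on the line $x_1=x_2=x_3$, so some coefficient is negative.
Thus, apart from the endpoint, every nonnegative member of this family comes from an automaton.
For instance, Theorem~\ref{soittola} with $A=\Z$ shows that $1/(1-3\ell+6s)$ is $\N$-rational.
\end{example}

\begin{example}[The Askey--Gasper family]
Let $d=3$ and $H=1-\ell+ax_1x_2x_3$, and write $H_0$ for the member with $a=4$.
Askey and Gasper \cite{AsGa1977} proved that $1/H_0\succeq0$.
Let $a<4$.
Then $H=H_0(1-P)$ with $P=(4-a)x_1x_2x_3/H_0\succeq0$, and so $1/H\succeq0$.

On a ray with positive coordinates, we find the point $c$ as in the proof of Theorem~\ref{perturbation}, and the second case of Lemma~\ref{aperiodic} applies.
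On the plane $x_3=0$ we have $H=1-x_1-x_2$, so (P1) and (P3) hold there.
So does (P2), because $\del_3H=-1+ac_1c_2<0$ when $c_1+c_2=1$.
By symmetry $H$ is of Perron type.
Hence $1/H$ has a certificate for every $a<4$.
For $a>4$ some coefficient is negative, as in the previous example.
\end{example}

\begin{example}[The faces matter]\label{faces}
Let $\cos\phi=3/5$ and $f(x_1)=\sum_n(2+\cos n\phi)x_1^n$.
The poles of $f$ are $1$ and $\me^{\pm\mi\phi}$, and the last two are not roots of unity.
By Berstel's theorem \cite{Bers1971}, $f$ is not $\R_+$-rational.
Neither is $F=1/(1-x_2f(x_1))$, since extracting the coefficient of $x_2$ preserves $\R_+$-rationality.

Yet $F\succeq0$, and each positive direction has a critical point $(c_1,1/f(c_1))$ with $0<c_1<1$.
These points satisfy (P1)--(P3) by Lemma~\ref{aperiodic}.
So the hypotheses of \cite{RaWi2008} in all positive directions are not enough for Theorem~\ref{soittola}.
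Here (P1) fails at $c=(1,0)$.
\end{example}

\section{Fourier--Laplace integrals on the closed orthant}\label{sec:analysis}

It remains to prove Theorem~\ref{asymptotics}.
Throughout this section $H$ is of Perron type.
We extend $\lambda=1/\rho$ from $\Sigma$ to the nonzero points of $\R_{\ge0}^d$ as a homogeneous function of degree one.
Thus $\lambda=1$ on $\Gamma$.

\begin{lemma}\label{geometry}
\leavevmode
\begin{itemize}
\item[(a)] The set $\Gamma$ is compact, and $\lambda$ extends holomorphically to a neighbourhood $\mathcal U$ of $\Gamma$ in $\C^d$.
For some $\eta>0$ and all $x\in\mathcal U$, the number $1/\lambda(x)$ is a simple root of $t\mapsto H(tx)$ and is its only root in $|t|\le1+\eta$.
On $\Gamma$ we have $\del_j\lambda=w_j>0$.
\item[(b)] Let $g=\log\lambda$. For $c\in\Gamma$ put
\[
z_j=\sqrt{c_jw_j},\qquad L=\diag\big(\sqrt{c_j/w_j}\big),\qquad \Lambda=\mathrm{Id}+L\,g''(c)\,L .
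\]
Then $\Lambda$ is positive semidefinite with kernel $\R z$, and $\Delta(c)>0$.
If $c_d>0$, then the upper left block of $\Lambda$ of size $d-1$ is positive definite and has determinant $z_d^2\,\Delta(c)$.
\item[(c)] The map $\gamma:\Gamma\to\Sigma$ is a homeomorphism that preserves supports.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (P1) and (P2), $\rho(u)$ is a simple root of $H(tu)$ and the only root with $|t|\le\rho(u)$.
By Rouch\'e's theorem this root continues holomorphically to complex $x$ near $u$, and it remains the only root in a slightly larger disc.
It is real for real $x$, so it equals $\rho(x)$ for $x\in\Sigma$.
Hence $\rho$ is continuous, $\Gamma$ is compact, and $\eta$ can be chosen uniformly.
Differentiating $H(x/\lambda(x))=0$ gives $\del_j\lambda=w_j$ on $\Gamma$.

(b) A second differentiation gives $\lambda''(c)=-\sigma^{-1}\Pi^TH''(c)\,\Pi$, where $\Pi=\mathrm{Id}-cw^T$.
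Also $g''=\lambda''-ww^T$ on $\Gamma$.
The vector $z$ has length one, and $Lw=z$, $Lz=c$ and $\Pi L=L(\mathrm{Id}-zz^T)$.
Therefore
\[
\Lambda=(\mathrm{Id}-zz^T)\,X\,(\mathrm{Id}-zz^T),\qquad\text{where }X=\mathrm{Id}-\sigma^{-1}LH''(c)L .
\]
In particular $\Lambda z=0$.

Let $S$ be the support of $c$.
Then $\Lambda$ is block diagonal, and it is the identity on the coordinates outside $S$.
A vector supported on $S$ and orthogonal to $z$ has the form $(z_jv_j)_j$ with $v$ as in (P3).
On this vector the quadratic form $X$ equals $-\sigma^{-1}$ times the second derivative in (P3), so it is positive.
Thus $\Lambda$ is positive definite on $z^\perp$.

The determinant of $\Lambda$ on $z^\perp$ is $-\det\big(\begin{smallmatrix}X&z\\z^T&0\end{smallmatrix}\big)$.
When all $c_j>0$, conjugating by $\diag(L,1)$ turns this into $\Delta(c)$.
The equality extends to $\Gamma$ by continuity.
Hence $\Delta(c)>0$, and the adjugate of $\Lambda$ is $\Delta(c)zz^T$.
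The claims about the upper left block follow.

(c) The map $\gamma$ is continuous and preserves supports.
Fix a support $S$, and for $\xi\in\R^S$ let $\varphi(\xi)=g(x)$, where $x_j=\me^{\xi_j}$ for $j\in S$ and $x_j=0$ otherwise.
Adding a constant to every $\xi_j$ adds that constant to $\varphi$.
When $x=c\in\Gamma$, the gradient of $\varphi$ is $\gamma(c)$ and its Hessian is $(z_jz_l\Lambda_{jl})_{j,l\in S}$.

Let $\alpha\in\Sigma$ have support $S$.
By (b), $\varphi(\xi)-\alpha\cdot\xi$ is a strictly convex function on $\R^S/\R(1,\dots,1)$.
It tends to infinity at infinity, because $\varphi(\xi)=\max_j\xi_j+O(1)$.
So it has exactly one critical point.
Thus $\gamma$ is a continuous bijection between compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotics}]
It suffices to prove ($\star$) along a sequence of exponents such that $c=c(\beta)$ converges to some $c^\circ\in\Gamma$ and each $\beta_j$ is constant or tends to infinity.
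Indeed, every sequence with $n\to\infty$ has a subsequence of this kind.
Let $S$ be the support of $c^\circ$, and number the variables so that $d\in S$.
Put $\alpha=\beta/n$ and $J=\{j<d:\beta_j\to\infty\}$.
Since $\beta_j=nc_jw_j$, we have $\beta_j\asymp nc_j$ and $S\setminus\{d\}\subset J$.

For $\theta\in[-\pi,\pi]^{d-1}$ put $\theta_d=0$, $x_j=c_j\me^{\mi\theta_j}$ and $y=x-c$.
Let $F^{[n]}(x)=[t^n]F(tx)$ be the homogeneous part of $F$ of degree $n$.
Then
\begin{equation}\label{cauchy}
c^\beta F_\beta=(2\pi)^{1-d}\int_{[-\pi,\pi]^{d-1}}F^{[n]}(x)\,\me^{-\mi\beta\cdot\theta}\,d\theta .
\end{equation}
Here $c^\beta>0$, because $c_j=0$ only when $\beta_j=0$.
We split the integral at $|y|=\epsilon$, for a small constant $\epsilon$ chosen below.

\emph{The range $|y|\ge\epsilon$.}
For $|t|\le1$ the point $tx$ lies in $\Dbar(c)$.
It differs from $c$, since $x_d=c_d>0$ and $x\ne c$.
So $H(tx)\ne0$ by (P1).
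The pairs $(c,\theta)$ with $c\in\Gamma$, $c_d\ge c_d^\circ/2$ and $|y|\ge\epsilon$ form a compact set.
Hence $F(tx)$ is holomorphic and uniformly bounded in $|t|\le1+\eta'$ for some $\eta'>0$.
By Cauchy's estimate this range contributes an exponentially small amount to \eqref{cauchy}.

\emph{The range $|y|<\epsilon$.}
For small $\epsilon$, Lemma~\ref{geometry}(a) and the residue theorem give
\[
F^{[n]}(x)=n^{p-1}\me^{ng(x)}\big(a(x)+O(1/n)\big)+O\big((1+\eta)^{-n}\big),
\]
where $a$ is holomorphic near $\Gamma$ and $a(c)=G(c)/((p-1)!\,\sigma(c)^p)$.
Write $g_{jl}=\del_j\del_lg(c)$.
Since $g(c)=0$ and $n\,c_j\del_jg(c)=\beta_j$, Taylor's formula gives
\begin{equation}\label{phase}
ng(x)-\mi\beta\cdot\theta
=\sum_{j<d}\beta_j\big(\me^{\mi\theta_j}-1-\mi\theta_j\big)
+\frac n2\sum_{j,l<d}g_{jl}\,y_jy_l+O(n|y|^3).
\end{equation}

We first bound the real part.
Put $\mu=\sum_{j<d}c_j\theta_j^2$.
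Then $|y_j|^2\le c_j\mu$.
So $|y|^2=O(\mu)$, and $|y_j|^2=o(\mu)$ for $j\notin S$, because $c_j\to0$ for those $j$.
For $j\in S$ we have $\theta_j=O(\epsilon)$ and $y_j=\mi c_j\theta_j+O(\theta_j^2)$.
Hence
\[
\Re g(x)=-\sum_{j\notin S}\alpha_j(1-\cos\theta_j)
-\frac12\sum_{j,l\in S\setminus\{d\}}z_jz_l\Lambda_{jl}\theta_j\theta_l
+\big(O(\epsilon)+o(1)\big)\mu .
\]
In the first sum, $\alpha_j(1-\cos\theta_j)\asymp c_j\theta_j^2$.
The quadratic form in the second sum converges to a positive definite form, by Lemma~\ref{geometry}(b) at $c^\circ$.
So we can fix $\epsilon$ and $\kappa'>0$ such that, for large $n$,
\begin{equation}\label{domination}
|\me^{ng(x)}|\le\exp\Big(-\kappa'\sum_{j<d}\beta_j\theta_j^2\Big)\qquad\text{when }|y|<\epsilon .
\end{equation}

Now substitute $\theta_j=s_j/\sqrt{\beta_j}$ for $j\in J$, and keep the other angles.
When these variables are fixed, $\sqrt n\,y_j$ tends to $\mi s_j\sqrt{c_j^\circ/w_j(c^\circ)}$ for $j\in J$, and to $0$ for $j\notin J$.
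Thus \eqref{phase} tends to
\[
\sum_{j<d,\ j\notin J}\beta_j\big(\me^{\mi\theta_j}-1-\mi\theta_j\big)
-\frac12\sum_{j,l\in J}\Lambda_{jl}(c^\circ)\,s_js_l .
\]
By \eqref{domination} we may use dominated convergence.
Put $\psi(m)=m^m\me^{-m}/m!$. Then
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\exp\big(m(\me^{\mi\theta}-1-\mi\theta)\big)\,d\theta=\psi(m),
\qquad
\psi(m)\sim(2\pi m)^{-1/2}\ \text{ as }m\to\infty .
\]
The matrix $\Lambda(c^\circ)$ is the identity outside $S$.
So by Lemma~\ref{geometry}(b) its block indexed by $J$ has determinant $\gamma_d(c^\circ)\Delta(c^\circ)$.
Evaluating the limiting integral, and using continuity to replace $c^\circ$ by $c$, we obtain
\[
c^\beta F_\beta=\big(a(c)+o(1)\big)\,n^{p-1}\big(\alpha_d\,\Delta(c)\big)^{-1/2}\prod_{j<d}\psi(\beta_j).
\]
The exponentially small errors have been absorbed here, since the last product is at least a constant times $n^{-(d-1)/2}$.

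Finally, $\alpha_d^{-1/2}\sim\psi(\beta_d)/\psi(n)$, and
\[
\frac{\prod_{j\le d}\psi(\beta_j)}{\psi(n)}=\frac{n!}{\beta!}\,\alpha^\beta=\frac{n!}{\beta!}\,c^\beta\,w(c)^\beta .
\]
Dividing by $c^\beta$ gives ($\star$).
\end{proof}

\end{document}
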